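# M-theory on S¹/Z₂: what anomaly cancellation alone determines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study anomaly cancellation on the fixed planes of S¹/Z₂ without assuming supersymmetry, a particular gauge group, the source in the Bianchi identity, or the coefficient of the Green–Schwarz term. For every compact connected gauge group and every spin-½ spectrum, cancellation fixes the source and the coefficient, and it implies the shifted quantization of the four-form flux. If the wall fermions have a common chirality, the gauge group has rank at most eight. At rank eight it is a subgroup of E₈, with the fermions in the 248. We then find all such spectra for all simple groups of rank at least two. They come from E₈, with exactly three exceptions, all with gauge algebra su(3). We also give an exception for SU(2). These new spectra have no global fermion anomalies.

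## 1. Introduction and summary

In the Hořava–Witten construction [1], each fixed plane of S¹/Z₂ carries an E₈ vector multiplet. Its chiral anomaly, together with that of the gravitino, is cancelled by inflow from the bulk couplings $C\wedge G\wedge G$ and $G\wedge X_7$. The inflow exists because the planes are sources in the Bianchi identity of $G$.

Bilal, Derendinger and Sauser [2] asked how much freedom this mechanism leaves. They took the E₈ spectrum and the form of the source as given. They found that consistency selects one solution $G$, fixes the Green–Schwarz coefficient and the ratio $\lambda^6/\kappa^4$ of gauge and gravitational couplings, and reproduces Witten's flux quantization [3]. A factor of three in their inflow was later corrected by Meissner and Olechowski [4] and by Bilal and Metzger [5], giving agreement with Conrad [6].

Montero and Zapata [7] dropped supersymmetry and allowed other simple gauge groups. For fermions of one chirality they solved the anomaly equations for all simple algebras except sp(2), su(n) with $n\le5$, and so(n) with $7\le n\le12$. They found only restrictions of the E₈ spectrum. They also found new G₂ solutions, but these need both chiralities. Groups that are not simple were not treated.

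Here we let the wall carry any compact connected gauge group $H$, with Majorana–Weyl fermions in a real representation $V$. We say that $V$ *comes from E₈* if it is the pull-back of the 248 under a homomorphism $H\to E_8$. We prove the following.

1. For any chiralities, anomaly cancellation fixes the source of $G$ and the Green–Schwarz coefficient, and it implies flux quantization.

2. For one chirality, ${\rm rank}\,H\le8$. If the rank is 8, then $V$ comes from E₈.

3. For one chirality, the Sugawara central charge $c$ formed from the anomaly coefficients is less than 9. It is at most 8 if $H$ has an abelian factor or if $V$ contains the adjoint of one simple factor.

4. For one chirality and $H$ simple of rank at least two, $V$ comes from E₈ with exactly three exceptions. These are the su(3) spectra

$$
\begin{aligned}
V_1&=4\times\mathbf 1+\mathbf{64}+2\times(\mathbf{10}+\mathbf{35}+{\rm c.c.}),\\
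V_2&=2\times\mathbf 1+\mathbf{64}+(\mathbf 3+\mathbf{10}+\mathbf{15}'+\mathbf{21}+\mathbf{42}+{\rm c.c.}),\\
V_3&=2\times\mathbf 1+\mathbf{64}+(\mathbf{10}+\mathbf{81}+{\rm c.c.}).
\end{aligned}\tag{1.1}
$$

The last result settles every algebra left open in [7] except su(2). For su(2) we exhibit a further exception but do not give a full list. To our knowledge these are the first anomaly-free wall spectra of one chirality that do not come from E₈.

Several of our methods have precedents. Integrality of anomaly coefficients is known in six dimensions [8]. Central charge bounds are usually derived from unitarity of a string probe [9], whereas we use only the ten-dimensional anomaly. The rank-eight argument is a version of the uniqueness of the tight spherical 7-design in eight dimensions, using Venkov's moment method [10]. Standard subgroups and branching rules are used freely [11].

Section 2 fixes the conventions. Section 3 reduces anomaly cancellation to trace identities and derives flux quantization. Section 4 bounds the gauge group. Section 5 treats SU(3), and Section 6 the other simple groups. Global anomalies are discussed in Section 7, and Section 8 contains our conclusions. The representation data are collected in the appendix.

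## 2. Preliminaries

### 2.1 The bulk couplings and the inflow

We work upstairs, on $M_{10}\times S^1$ with $M_{10}$ spin and without five-branes. With the normalisations of [2],

$$
S_{\rm top}=-\frac1{12\kappa^2}\int C\wedge G\wedge G,\qquad
S_{\rm GS}=\frac\eta\gamma\int G\wedge X_7,
$$

where $dX_7=-2\pi I_8$ and $I_8=\frac1{48}(p_2-\frac14p_1^2)$. We *define* $\gamma$ by $\gamma^3=-16\pi\kappa^2$ and leave the real number $\eta$ free.

The most general source built from characteristic forms is

$$
dG=\gamma\sum_{i=1,2}\delta_i\wedge x_i,\qquad x=a(F)+t\,p_1 .\tag{2.1}
$$

Here $t$ is real and $a$ is any invariant quadratic polynomial in the gauge curvature. The two planes are independent, so we drop the label $i$.

We take $G$ to be free of delta functions, which is the solution $b=1$ of [2,5]. Its components along the wall are odd under Z₂, so they jump from $-\gamma x/2$ to $\gamma x/2$. The inflow polynomial is then [4,5]

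$$
I_{\rm inflow}=\frac{\gamma^3}{48\kappa^2}\,x^3+2\pi\eta\,xI_8=-2\pi\Big(\frac{x^3}6-\eta\,xI_8\Big).\tag{2.2}
$$

This is minus the jump of $-G^3/12\kappa^2+(\eta/\gamma)\,G\wedge dX_7$ across the wall. Its derivation does not depend on the gauge group.

### 2.2 The one-loop anomaly

We assume that the only chiral fields on the wall have spin ½. A Weyl fermion in a complex or pseudoreal representation contributes that representation and its conjugate to $V$. If both chiralities occur, $V$ is a virtual representation.

The wall also carries half of the gravitino anomaly [1]. The total anomaly is $2\pi P$, where [2,7]

$$
P=\frac{\dim V-248}{2}\hat A_3+\frac{p_1p_2}{192}-\frac{p_1^3}{256}
+\frac{7p_1^2-4p_2}{11520}\,{\rm ch}_2-\frac{p_1}{48}\,{\rm ch}_4+\frac12\,{\rm ch}_6 .\tag{2.3}
$$

Here ${\rm ch}_j={\rm ch}_j(V)$ and $\hat A_3=(-31p_1^3+44p_1p_2-16p_3)/967680$.

## 3. Anomaly cancellation on an arbitrary wall

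### 3.1 The Bianchi identity and the Green–Schwarz term

We must solve $P=x^3/6-\eta xI_8$. The coefficient of $p_3$ gives $\dim V=248$. The coefficients of $p_1p_2$ and $p_1^3$ give

$$
\eta t=-\frac14,\qquad \frac{t^3}6+\frac{\eta t}{192}=-\frac1{256}.
$$

The only real solution is $t=-\frac14$, $\eta=1$.

The term with $p_2$ now gives ${\rm ch}_2=60a$, and the term with $p_1^2$ then cancels identically. The remaining terms give ${\rm ch}_4=6a^2$ and ${\rm ch}_6=a^3/3$. For a Hermitian generator $X$, write $a(X)=\frac12|X|^2$. The conditions become

$$
{\rm Tr}\,1=248,\qquad {\rm Tr}\,X^2=60|X|^2,\qquad {\rm Tr}\,X^4=36|X|^4,\qquad {\rm Tr}\,X^6=30|X|^6,\tag{3.1}
$$

with traces taken in $V$.

Thus the anomaly cancels if and only if (3.1) holds, $\eta=1$ and $x=a-\frac14p_1$. For simple $H$ and $\eta=1$ these conditions agree with those of [7].

For a supersymmetric E₈ wall one also has $\gamma=-(4\pi)^2\kappa^2/\lambda^2$. This gives the known value $\lambda^6/\kappa^4=(4\pi)^5/4$ [4,5].

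### 3.2 Flux quantization

Let $L$ be the lattice of Cartan elements $u$ with $e^{2\pi iu}=1$. Take $u\in L$ and put $n=|u|^2$. The non-zero eigenvalues of $u$ on $V$ are integers and come in pairs $\pm q$. Summing over pairs, with a sign for the chirality, we get

$$
\sum\pm q^2=30n,\qquad \sum\pm q^6=15n^3 .
$$

The first equation shows that $n$ is rational. By the second, the cube of its denominator divides 15, so $n$ is an integer. Since $q^6\equiv q^2 \pmod 2$, it is even.

For connected $H$, the group $H^4(BH,\mathbb Z)$ consists exactly of the invariant quadratic forms that take integer values on $L$ [12]. Hence $a$ is an integral characteristic class.

Between the walls $G$ is closed, and $2G/\gamma$ is cohomologous to $a-\frac14p_1$. We conclude that on every four-cycle at a fixed position between the walls,

$$
\frac2\gamma\int G+\frac14\int p_1\in\mathbb Z .
$$

This is Witten's condition [3], which completes the proof of result 1.

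## 4. How large can the gauge group be?

From now on all wall fermions have the same chirality. We divide $H$ by the subgroup that acts trivially on $V$, so that $|X|^2$ is positive definite. Simple groups are named by their simply connected covers.

### 4.1 Traces of Casimir operators

Decompose the Lie algebra orthogonally into simple and one-dimensional factors, of dimensions $d_i$. Let $Q_i=\sum T_aT_a$, summed over an orthonormal basis of factor $i$, and let $\alpha_i$ be its value on the adjoint.

The *level* $k$ of a simple factor is defined by $|u|^2=2k$, where $u$ is the coroot of a long root. By Section 3.2 it is a positive integer. We have $\alpha=2h^\vee/k$ for a simple factor and $\alpha=0$ for an abelian one.

Polarise (3.1). The trace of a symmetrised product of 2, 4 or 6 generators is then 60, 12 or 2 times the sum over pairings of Kronecker deltas.

Within one factor, the three ways of contracting four generators give $Q^2$ twice and $Q(Q-\frac\alpha2)$ once. The fifteen ways of contracting six generators give

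$$
5Q^3+6Q^2(Q-\tfrac\alpha2)+3Q(Q-\tfrac\alpha2)^2+Q(Q-\tfrac\alpha2)(Q-\alpha).
$$

The symmetrised contractions are therefore $Q^2-\frac\alpha6Q$ and $Q^3-\frac\alpha2Q^2+\frac{\alpha^2}{12}Q$. For distinct $i,j,l$ we obtain

$$
\begin{aligned}
{\rm Tr}\,Q_i&=60d_i,& {\rm Tr}\,Q_iQ_j&=12d_id_j,\\
{\rm Tr}\,Q_i^2&=d_i(12d_i+24+10\alpha_i),& {\rm Tr}\,Q_i^2Q_j&=2d_id_j(d_i+2+\alpha_i),\\
{\rm Tr}\,Q_i^3&=2d_i(d_i+2)(d_i+4+3\alpha_i),\quad& {\rm Tr}\,Q_iQ_jQ_l&=2d_id_jd_l .
\end{aligned}\tag{4.1}
$$

### 4.2 The central charge and the rank

Define

$$
\Delta=\sum_i\frac{Q_i}{2+\alpha_i},\qquad c=\sum_i\frac{2d_i}{2+\alpha_i},\qquad e_i=\frac{\alpha_i}{2+\alpha_i}.
$$

A simple factor contributes $kd/(k+h^\vee)$ to $c$, and an abelian factor contributes 1. So $\Delta$ and $c$ are the Sugawara weight and central charge, although no current algebra is assumed. From (4.1),

$$
\begin{aligned}
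{\rm Tr}\,Q_i(\Delta-1)&=d_i\,[\,6(c-8)-2e_i\,],\\
{\rm Tr}\,Q_i(\Delta-1)^2&=d_i\,[\,\tfrac12(c-8)(c-10)+2e_i(1-e_i)\,].
\end{aligned}\tag{4.2}
$$

Since $Q_i\ge0$, the Cauchy–Schwarz inequality gives

$$
6(c-8)^2+(60-24e_i)(c-8)\le120e_i-124e_i^2<30 .
$$

As $0\le e_i<1$, this implies $c<9$.

The terms containing $e_i$ in (4.2) are exactly the contribution of one copy of the adjoint of factor $i$. They vanish for an abelian factor. If $V$ contains this adjoint, they disappear when we trace over its complement. In either case Cauchy–Schwarz gives

$$
36(c-8)^2\le30(c-8)(c-10).
$$

This is $(c-8)(c+2)\le0$, so $c\le8$. We have proved result 3.

Conditions (3.1) are inherited by subgroups. For the maximal torus, $c$ equals the rank. We conclude that ${\rm rank}\,H\le8$.

### 4.3 The case of rank eight

Apply (4.2) to a maximal torus of rank 8. On a weight $\mu$ we have $\Delta=\frac12|\mu|^2$, and so

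$$
\sum_\mu|\mu|^2(|\mu|^2-2)^2=0 .
$$

Every non-zero weight thus has norm 2. Since $\sum|\mu|^2=480$, there are 240 of them.

Let $\nu$ be one of these weights. By (3.1),

$$
\sum_\mu\big[(\mu\cdot\nu)^3-\mu\cdot\nu\big]^2=240-288+120=72 .
$$

The terms $\mu=\pm\nu$ already give 72. So $\nu$ has multiplicity one, and all other products $\mu\cdot\nu$ are $0$ or $\pm1$. The weights therefore generate an even lattice $\Lambda$ of rank 8 with at least 240 roots. By the ADE classification, $\Lambda$ is the E₈ lattice and the non-zero weights are its roots.

Because $V$ is faithful, $\Lambda$ is the character lattice of the torus, and $L=\Lambda^*=\Lambda$. A root of $H$ and its coroot both lie in $\Lambda$, and the product of their norms is 4. Both therefore have norm 2.

The roots of $H$ thus form a set of E₈ roots that is closed under its own reflections. In a simply laced system such a set is a closed subsystem, so it defines a connected subgroup of E₈ of maximal rank. This subgroup has the same root datum as $H$, and the 248 has the same character as $V$. Hence $V$ comes from E₈, which completes result 2.

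### 4.4 A bound on the level

For simple $H$ of dimension $d$, the inequality $({\rm Tr}\,Q^2)^2\le{\rm Tr}\,Q\;{\rm Tr}\,Q^3$ reads

$$
30\alpha(d+2)-25\alpha^2\ge6(d+2)(d-8).
$$

For rank at least two, the left side increases with $\alpha$ on the range $\alpha\le2h^\vee$. This gives the following bounds.

| $H$ | Sp(2) | G₂ | SU(4) | Spin(7) | Sp(3), SU(5), Spin(8) | SU(6), Sp(4), Spin(10), F₄ |
|---|---|---|---|---|---|---|
| $k\le$ | 14 | 6 | 5 | 3 | 2 | 1 |

Spin(9) contains Spin(8), so it has $k\le2$. Every other simple group of rank at least four contains a group of the last column with index one, so it has $k=1$. There is no such bound for SU(3).

## 5. The case of SU(3)

### 5.1 Elements of order two and three

We begin with a tool that applies to any group. Take $u\in L$ with $|u|^2=2k$, and put $z=2\cosh\theta-2$. In any real representation, the trace of $e^{\theta u}$ is a polynomial with integer coefficients,

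$$
\chi(z)=D+Az+Bz^2+Ez^3+z^4g(z).
$$

Using $\theta^2=z-z^2/12+z^3/90+\dots$, we find from (3.1) that $V$ has

$$
D=248,\qquad A=60k,\qquad B=k(6k-5),\qquad E=2\tbinom k3 .\tag{5.1}
$$

The traces of $e^{i\pi u}$ and $e^{2\pi iu/3}$ are $\sigma=\chi(-4)$ and $\tau=\chi(-3)$. Explicitly,

$$
\begin{aligned}
\sigma&=248-224k+192\tbinom k2-128\tbinom k3+256\,g(-4),\\
\tau&=5-9(k-3)^3+81\,g(-3).
\end{aligned}\tag{5.2}
$$

Hence $\sigma\equiv\sigma_k \pmod{256}$, where $\sigma_k=24$ for odd $k$ and $\sigma_k=-8$ for even $k$. Likewise $\tau\equiv\tau_k\pmod{81}$, where $\tau_k=5,-4,14$ for $k\equiv0,1,2\pmod3$.

Define the additive quantities

$$
K=g(-3)-g(-4),\qquad M=g(-4)-3K .
$$

Whenever $\sigma=\sigma_k$ and $\tau=\tau_k$, equation (5.2) fixes their values on $V$:

| $k$ | 2–4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $M$ | 0 | 1 | 3 | 7 | 10 | 16 | 22 | 29 | 37 | 47 | 56 | 68 |
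| $K$ | 0 | 0 | 0 | 0 | 1 | 2 | 4 | 7 | 11 | 16 | 23 | 31 |

*Table 1.*

Only large representations contribute to $K$, and $K$ is small. This is what makes a complete solution possible by hand.

### 5.2 The equations for SU(3)

Take $u={\rm diag}(1,-1,0)$. Let $n_d$ be the multiplicity of the irreducible representation $\mathbf d$. For complex or pseudoreal $\mathbf d$, both the symbol and $n_d$ refer to the pair $\mathbf d+\bar{\mathbf d}$.

For Dynkin labels $(p,q)$ we have $Q=2m/3k$, with $m=p^2+pq+q^2+3p+3q$. Define

$$
\Phi=28E-\frac{D\,m(m-4)(m-9)}{720}=\frac{D\,[d^2-(m-1)^2]}{540}.\tag{5.3}
$$

The second form follows by expanding the character given in the appendix. Since $d-m+1=\frac12(p-1)(q-1)(p+q+4)$, we have $\Phi>0$ only if $p,q\ge2$. By (4.1) and (5.1), the total on $V$ is

$$
\Phi=\tfrac16k(k-1)(2k-13).\tag{5.4}
$$

The even invariant polynomials of su(3) of degree at most six form a five-dimensional space. The quantities $D,A,B,E,\Phi$ are linear functionals on it, and the first five rows of Table 3 show that they are independent. So (5.1) and (5.4) together are *equivalent* to (3.1).

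Level one is treated in Section 6.1. For $k\ge2$ we now derive three further constraints.

*Order two.* The diagonal subgroup Z₂×Z₂ fixes a proper subspace of $V$, of dimension $(248+3\sigma)/4$. So $-83<\sigma<248$, and $\sigma=\sigma_k$.

*Order three.* Cauchy–Schwarz gives

$$
248-n_1\ge\frac{({\rm Tr}\,Q)^2}{{\rm Tr}\,Q^2}=\frac{480k}{2k+1}\ge192 .
$$

On an irreducible representation, the trace of $e^{2\pi iu/3}$ is $0$ or $\pm1$, and it is congruent to the dimension modulo 3. Thus $-31\le\tau\le56+19$, and $\tau=\tau_k$. Table 1 therefore applies.

*The centre.* A real character is an integer polynomial in $s={\rm tr}\,U+{\rm tr}\,U^{-1}-6$ and $y=|{\rm tr}\,U-3|^2$. Write the character of $V$ as

$$
248+\beta_1s+\beta_2y+\beta_3(s^2-4y)+\dots,
$$

where the omitted terms lie in the ideal generated by $s^3$, $sy$ and $y^2$.

Along ${\rm diag}(1,1,-2)$ we have $s=z(z+6)$, $y=z^2(2z+9)$ and $s^2-4y=z^3(z+4)$. The omitted terms start at order $z^3$, with a coefficient divisible by 54. Comparison with (5.1) at level $3k$ gives

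$$
\beta_1=30k,\qquad \beta_2=6k^2-5k,\qquad \beta_3\equiv3k-3k^2\pmod 9 .
$$

The central element has $z=-3$, so $s=-9$ and $y=27$. The omitted terms are then divisible by 243, and its trace is

$$
248-270k+27(\beta_2-\beta_3)\equiv5\pmod{243}.
$$

This trace equals $248-\frac32D'$, where $D'$ is the dimension of the part of $V$ with non-zero triality. We conclude that

$$
D'=162\,\epsilon,\qquad \epsilon\in\{0,1\}.\tag{5.5}
$$

If $\epsilon=1$, the part of triality zero has dimension 86. If $\epsilon=0$, then $\frac13{\rm diag}(1,1,-2)$ lies in $L$, and Section 3.2 requires $3\mid k$. Below, "does not fit" refers to these dimension counts.

It is convenient to combine the constraints into $Y=\frac1{54}(A-6B+33E-6\Phi-\frac13D')-3M$. Its value on $V$ is

$$
Y=\tbinom{k-1}3+1-\epsilon-3M .\tag{5.6}
$$

### 5.3 Solving the equations

The quantities $D,A,B,\Phi,E$ determine $n_1,n_3,n_8,n_6,n_{15}$ once the other multiplicities are known. So it is enough to find the others.

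Representations with $p+q\ge7$ have $E\ge990$, and are absent for $k\le15$. All remaining ones are listed in Table 3.

**Levels 2 to 7.** Here $K=0$, and

$$
n_{27}+2n_{24}+2n_{15'}=M,\qquad n_{10}-n_{27}+3n_{15'}=Y .
$$

- For $k=2,3,4$ we get $n_{10}=0$, $1-\epsilon$ and $1$ respectively.
- For $k=5$ we get $n_{27}=1$ and $n_{10}=2$.
- For $k=6$ and $\epsilon=0$ we get $n_{27}=3$ and $n_{10}=5$.
- For $k=6$ and $\epsilon=1$, the choice $n_{27}=3$ needs $n_{10}=4$, which does not fit. So $n_{27}=1$, $n_{15'}=0$, $n_{24}=1$ and $n_{10}=2$.
- For $k=7$, $n_{27}$ is 1 or 3 and $Y=-1$, so $n_{15'}=0$. If $n_{27}=3$, then $n_{10}=2$, which does not fit. If $n_{27}=1$, then $n_{10}=0$ and $n_{24}=3$, and $\Phi=7$ gives $n_6=3$. This does not fit either.

**Level 8.** The value $K=1$ cannot be attained.

**Level 9.** Exactly one of **21**, **35**, **42** occurs. For $\epsilon=0$ it is the **35**, and $M$ and $Y$ give $n_{27}=6$ and $n_{10}=0$.

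For $\epsilon=1$, the value $\Phi=60$ forces the **42**. Then $M$, $Y$ and $E$ give

$$
n_{27}+2n_{24}+2n_{15'}=6,\qquad n_{10}=5+n_{27}-3n_{15'},\qquad n_{15}=4n_{15'}-n_{27}-6 .
$$

By (5.5), the only candidate is $n_{15'}=n_{27}=2$, $n_{10}=1$. Now $\Phi$ gives $n_6=2$, so $D'\ge168$. There is no solution.

**Level 10.** The values $K=4$ and $\Phi=105$ force one **42** and one **35**. No **10** or **27** then fits. From $Y=18$ and $M=22$ we get $n_{15'}=0$ and $n_{24}=1$.

**Level 11.** The value $K=7$ forces one **64**, so $n_{27}=0$. Then $M$ gives $n_{24}+n_{15'}=6$, which does not fit.

**Level 12.** The value $K=11$ gives $n_{64}=1$ and $n_{21}+n_{35}+n_{42}=2$. For $\epsilon=0$ we have $n_{35}=2$, and $M$ and $Y=55$ give $n_{27}=0$ and $n_{10}=2$. This is $V_1$.

For $\epsilon=1$ we have $n_{27}=n_{35}=0$ and $n_{42}\le1$. Since $\Phi=242$ excludes $n_{21}=2$, we get $n_{21}=n_{42}=1$. Then $M$ requires one **24** or one **15′**, and only the latter fits. Finally $Y=54$ gives $n_{10}=1$. This is $V_2$.

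**Level 13.** Since $K$ is even, $n_{64}=0$. The value $\Phi=338$ forces a **60**, and $K$ then needs a **21** or a **35**. The first choice gives $\Phi\le296$. The second needs $n_6=12$, which does not fit.

**Level 14.** Since $K$ is odd, $n_{64}=1$. The value $\Phi=455$ forces a **60**, and $K$ then forces a **21**. This exhausts $D'$ and gives $\Phi\ge515$, a contradiction.

**Level 15.** Here $\Phi=595$ and $K=31$. For $\epsilon=1$ we need a **64** and a **60**, and then $K\le23$. For $\epsilon=0$ we need $n_{64}=3$, and the remaining 56 dimensions cannot supply $K=10$.

**Levels 16 and above.** Here $\Phi\ge760$. For $\epsilon=1$ we have $\Phi\le256+350$, so $\epsilon=0$. The required values are $\Phi=1173$ at $k=18$, $\Phi=2030$ at $k=21$, and $\Phi\ge3220$ beyond.

The triality-zero representations with $\Phi>0$ and $D\le248$ are **27**, **64**, **81**, **125** and **216**. The first two supply at most 788, so one of the last three occurs.

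- With the **216** we have $1890\le A\le1944$. Hence $k=32$, which is not divisible by 3.
- With the **125** we have $\Phi\le2726$ and $E\ge2000$, so $k=21$. The remaining 123 dimensions have $E=660$ and $\Phi=-420$. This forces $n_{28}=2$.
- With the **81** we have $\Phi\le1180$, so $k=18$. The remaining 86 dimensions have $\Phi=249$, which forces $n_{64}=n_{10}=1$. This is $V_3$.

### 5.4 The fourteen solutions

Completing the multiplicities gives Table 2, in which we include level one. Every row satisfies (5.1) and (5.4).

| $k$ | $\epsilon$ | $n_1$ | $n_3$ | $n_8$ | $n_6$ | $n_{15}$ | $n_{10}$ | $n_{27}$ | others |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 1 | 78 | 27 | 1 | 0 | 0 | 0 | 0 | |
| 2 | 1 | 22 | 21 | 8 | 3 | 0 | 0 | 0 | |
| 3 | 0 | 28 | 0 | 25 | 0 | 0 | 1 | 0 | |
| 3 | 1 | 14 | 8 | 9 | 7 | 1 | 0 | 0 | |
| 4 | 1 | 2 | 6 | 8 | 3 | 3 | 1 | 0 | |
| 5 | 1 | 11 | 0 | 1 | 6 | 3 | 2 | 1 | |
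| 6 | 0 | 3 | 0 | 8 | 0 | 0 | 5 | 3 | |
| 6 | 1 | 3 | 2 | 2 | 1 | 3 | 2 | 1 | 24 |
| 9 | 0 | 8 | 0 | 1 | 0 | 0 | 0 | 6 | 35 |
| 10 | 1 | 0 | 0 | 2 | 0 | 1 | 0 | 0 | 24, 35, 42 |
| **12** | 0 | 4 | 0 | 0 | 0 | 0 | 2 | 0 | 2×35, 64 |
| **12** | 1 | 2 | 1 | 0 | 0 | 0 | 1 | 0 | 15′, 21, 42, 64 |
| **18** | 0 | 2 | 0 | 0 | 0 | 0 | 1 | 0 | 64, 81 |
| 21 | 0 | 3 | 0 | 1 | 0 | 0 | 0 | 0 | 2×28, 125 |

*Table 2.*

A solution is determined by $(k,\epsilon)$. Every subgroup of E₈ gives a solution whose level is its Dynkin index. Eleven rows arise in this way:

- Diagonal subgroups of one to four factors of SU(3)⁴ give $k=1,2,3,4$.
- The embedding SU(3)⊂SU(6) by the sextet gives $k=5$. Its diagonal with the commuting SU(3) gives $k=6$.
- The maximal SU(3)⊂E₆ gives $k=9$. Its diagonal with the commuting SU(3) gives $k=10$.
- The maximal SU(3)⊂E₇ gives $k=21$.

For $k=3$ and $k=6$, the two values of $\epsilon$ are obtained by complex conjugating one factor of the diagonal.

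The three remaining rows are $V_1$, $V_2$ and $V_3$. They contain no octet, whereas the 248 contains the adjoint of every subgroup. We conclude that exactly three su(3) spectra do not come from E₈.

### 5.5 A consistency check

The spectrum $V_1$ can be checked directly from its weights.

Along ${\rm diag}(1,-1,0)$, which has norm $n=24$, the charges $1,\dots,6$ have multiplicities $36,27,22,12,6,1$. Their second, fourth and sixth powers sum to 720, 10368 and 207360.

Along $\frac13{\rm diag}(1,1,-2)$, which has norm $n=8$, the charges $1,2,3$ have multiplicities $56,28,8$. The sums are 240, 1152 and 7680.

In both cases the sums are $30n$, $18n^2$ and $15n^3$, as (3.1) requires. These two directions detect all even invariants of degree at most six.

## 6. The other simple groups

### 6.1 Levels one and two

Let $u$ be the coroot of the highest root, and let $q=\mu\cdot u$. By (3.1),

$$
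\sum_\mu q^2(q^2-1)(q^2-4)=240\,k(k-1)(k-2).
$$

So for $k\le2$ all weights have $|q|\le2$.

Now take $k=1$. Then $\sum q^2(q^2-1)=24$, so exactly one weight has $q=2$. For $v\perp u$, polarising (3.1) gives

$$
\sum_\mu q^2(q^2-1)(\mu\cdot v)^2=0 .
$$

That weight is therefore the highest root. Hence $V$ consists of one adjoint, singlets, and representations whose highest weight has $q=1$.

The traces of $Q$, $Q^2$ and $Q^3$ give three Vandermonde equations for the multiplicities of the latter. The solution is unique if there are at most three such representations up to conjugation, with distinct Casimirs. This covers:

- SU(n) with $n\le7$, Sp(2) and Sp(3);
- G₂, F₄, E₆ and E₇;
- Spin(n) with $7\le n\le15$ and $n\ne8,12$.

For Spin(8) and Spin(12), the absence of a Pfaffian term in (3.1) equates the two spinor multiplicities. For Spin(8), triality also equates them with the vector multiplicity. Uniqueness follows again. All these groups embed in E₈ with index one, so the unique solution comes from E₈.

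For SU(8) and Sp(4) there are four representations with distinct Casimirs, so the solutions lie on a line. The embeddings SU(8)⊂E₇ and SU(8)⊂SU(9) give $(n_{56},n_{70})=(0,1)$ and $(1,0)$. On restriction to Sp(4) they give $(n_{48},n_{42})=(0,1)$ and $(1,0)$. No other point of either line has non-negative integer entries.

For Sp(5), only **1**, **10**, **44** and **165** fit alongside the adjoint. Their restrictions to Sp(4) all have $n_{48}=n_{42}$, which is impossible. This also excludes Sp(6) and Sp(7). Rank eight was settled in Section 4.3.

### 6.2 Sp(2) at higher level

The appendix defines two further additive quantities $B'$ and $T$, and we put $W=E/2$. Expanding the character of $V$ in both torus variables, (3.1) gives (5.1) together with

$$
B'=k(6k+5),\qquad T=\tfrac13k(k^2-1).\tag{6.1}
$$

The central element is $e^{i\pi u}$ with $|u|^2=4k$. By (5.2) its trace is $248$ or $-8$. The spinorial part of $V$ therefore has dimension $128\epsilon$, where again $\epsilon\in\{0,1\}$. Since $k\le14$, only the representations in Table 4 can occur.

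For $k\ge5$, Table 1 applies. Indeed, $248-n_1\ge3000k/(12k+5)$ gives $n_1\le17$. By the Weyl formula, every non-trivial irreducible representation has $|\sigma|\le\frac35d$ and $|\tau|\le\frac14d$. These bounds force $\sigma=\sigma_k$ and $\tau=\tau_k$.

**Levels 2 to 6.** The only representation with $M>0$ that can occur is the **35′**, and $n_{35'}=M$. This follows from $W\le4$ for $k\le4$, and from $M$ and $T$ for $k=5,6$. Put $(f,h,j)=(n_{35},n_{40},n_{30})$. Solving the linear equations gives

$$
\begin{aligned}
n_{20}&=r_1-f-3h-2j,\\
n_{16}&=r_2+2\epsilon+2f+16h+20j,\\
n_{14}&=r_3-\epsilon-3f-24h-25j,\\
n_5&=r_4-10\epsilon-3f+16h+20j,\\
n_{10}&=r_5-5\epsilon+f+8h,
\end{aligned}
\qquad
\begin{array}{c|rrrrr}
k&r_1&r_2&r_3&r_4&r_5\\\hline
2&0&0&1&20&11\\
3&1&0&4&13&11\\
4&4&-8&14&16&2\\
5&5&-20&30&-5&-1\\
6&5&-42&56&-34&-2
\end{array}
$$

Recall that $\epsilon=0$ requires $n_{16}=n_{20}=h=0$.

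- For $k=2$ we have $f=h=j=0$, with either value of $\epsilon$.
- For $k=3$ we have $h=j=0$ and $\epsilon=1$, with $f=0$ or $1$.
- For $k=4$ we have $h=j=0$. If $\epsilon=1$, the conditions $n_{16}\ge0$ and $n_5\ge0$ conflict. So $\epsilon=0$ and $f=4$.
- For $k=5$ we need $h+j=1$. If $j=1$, then $f\le1$, so $\epsilon=1$ and $n_{10}<0$. If $h=1$, then $n_5=1-3f$ and $n_{16}=2f-2$ cannot both be non-negative.
- For $k=6$, the conditions $n_{20},n_5\ge0$ force $h=0$, $j=2$ and $f\le1$. Then $n_{10}<0$.

**Level 7.** Here $K=0$, and $T=112$ excludes the **55**. So $n_{35'}+4n_{64}+3n_{81}=7$. The choices with $n_{35'}\ge3$ use at least 221 dimensions and give $T\le74$. The choice $n_{81}=2$ gives $T\ge144$. Hence $n_{64}=n_{81}=1$, and the remainder is $2\times\mathbf{14}+\mathbf{10}+\mathbf 1$.

**Levels 8 to 14.** At most two representations with $K>0$ fit. This excludes $K=1,16,23$, that is, $k=8,13,14$. Among the representations with $K=0$, only the **55** has $W-5M<0$.

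- For $k=9$ there is one **56** or one **105**. The rest has $M=6$ and $W-5M=-1$, so $n_{55}=n_{35'}=1$. The at most 53 dimensions left have $W=2$, so they contain a **30**. Then $T\ge250$, whereas $T=240$ is required.
- For $k=10$, $T$ excludes the **154**. Two representations with $K=2$ leave at most 38 dimensions, which cannot supply the missing $M=2$.
- For $k=11$ there is one **84**. The rest has $M=12$ and $W-5M=-5$, so $n_{55}=n_{35'}=2$. This does not fit.
- For $k=12$, the value $K=11$ forces $\mathbf{84}+\mathbf{154}$. Then $B$ shows that the remainder is a **10**.

Including level one, there are thus at most eight solutions, at $k=1,2,2,3,3,4,7,12$. The last is realised by the maximal Sp(2) in E₈. The others arise through Spin(16), by decomposing its vector into singlets and, respectively,

$$
\mathbf 5,\quad 2\times\mathbf 5,\quad \mathbf 5+\mathbf 4+\bar{\mathbf 4},\quad 3\times\mathbf 5,\quad \mathbf{10},\quad \mathbf{10}+\mathbf 5,\quad \mathbf{14}.
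$$

The two embeddings at level two differ in $\epsilon$, and the two at level three differ in $n_{20}$. So all Sp(2) solutions come from E₈.

### 6.3 The remaining groups at higher level

A solution restricts to a solution for every subgroup. If the subgroup has full rank, the restriction determines $V$.

**G₂.** The restriction to SU(3) has $\epsilon=1$, because the centre of SU(3) is not central in G₂. So there is at most one solution at each level. Levels 1 to 4 occur in E₈ [7,11].

At levels 5 and 6, the highest weights in Table 2 allow only G₂ representations of dimension 1, 7, 14, 27, 64, 77 and 189. The SU(3) decuplet occurs only in one of the two **77**s and in the **189**, once in each. Both of these also contain triplets, which excludes $k=5$. At $k=6$ the SU(3) **24** forces a **189**, and a second decuplet then does not fit.

**SU(4).** Restriction to Sp(2) excludes $k=5$. For $k\le4$ it allows only singlets and the following representations:

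$$
\begin{gathered}
\mathbf 4\to\mathbf 4,\quad \mathbf 6\to\mathbf 5+\mathbf 1,\quad \mathbf{10}\to\mathbf{10},\quad \mathbf{15}\to\mathbf{10}+\mathbf 5,\quad \mathbf{20}\to\mathbf{16}+\mathbf 4,\quad \mathbf{20}''\to\mathbf{20},\\
\mathbf{20}'\to\mathbf{14}+\mathbf 5+\mathbf 1,\quad \mathbf{36}\to\mathbf{20}+\mathbf{16},\quad \mathbf{45}\to\mathbf{35}+\mathbf{10},\quad \mathbf{64}\to\mathbf{35}+\mathbf{14}+\mathbf{10}+\mathbf 5 .
\end{gathered}
$$

Write $\nu_d$ for the Sp(2) multiplicities. If $\nu_{35}=0$, the number of SU(3) octets is $n_{15}+\nu_{14}+2\nu_{16}$.

- At $k=2$ this number is 8, so the $\nu_d$ determine all multiplicities.
- At $k=3$ and $f=0$, the equality $\nu_5=\nu_{14}$ gives $n_{15}=0$. There are then 7 octets, in conflict with Table 2.
- At $k=3$ and $f=1$, the single **35** must come from a **64**. This is impossible because $\nu_{14}=0$.
- At $k=4$, the absence of singlets forces $n_{64}=n_{15}=2$ and $n_{45}=1$.

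The three candidates are realised in Spin(16), with the vector decomposing into singlets and $\mathbf 6+\mathbf 6$, $\mathbf 6+\mathbf 4+\bar{\mathbf 4}$ or $\mathbf{15}$.

**Spin(7).** Restriction to SU(4) excludes $k=3$ and leaves at most two solutions at $k=2$. They are realised in Spin(16) by $\mathbf 7+\mathbf 7$ and $\mathbf 7+\mathbf 8$. These give $(n_{27},n_{48},n_8)=(1,0,0)$ and $(0,2,4)$.

**Sp(3), $k=2$.** The subgroup SU(3) has level 4. Among the representations with $|q|\le2$, its spectrum excludes **84** and **90**, and the pseudoreal **126** does not fit. The numbers of SU(3) representations **10**, **15**, **6**, **8**, **3** then give successively

$$
n_{70}=1,\qquad n_{64}=1,\qquad n_{21}+2n_{14'}=1,\qquad n_{14}=2,\qquad n_6=0 .
$$

This unique solution is realised by Sp(3)→Spin(14).

**SU(5), $k=2$.** The subgroup SO(5) has level 4, and its spectrum contains no singlet and no **35′**. This excludes **15**, **50** and **75**, and it gives

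$$
n_{24}=n_{40}+n_{45}=n_5+n_{40}=n_{10}+n_{45}=2 .
$$

Counting SU(3) octets gives $2+2n_{40}+4n_{45}=8$. The unique solution is realised by the diagonal of SU(5)×SU(5).

**Spin(8), $k=2$.** The allowed representations are $\mathbf 1$, $\mathbf{28}$ and the triality triples $\mathbf 8_i,\mathbf{35}_i,\mathbf{56}_i$. Let the latter have multiplicities $v_i,f_i,w_i$. Restriction to the three Spin(7) subgroups gives $f_i\in\{0,1\}$ and, for distinct $i,j,l$,

$$
w_j+w_l=v_j+v_l=2-2f_i .
$$

So $v_i=w_i=1+f_i-f_j-f_l$, and the $f_i$ determine $V$. The number of non-zero $f_i$ must be 0, 1 or 3.

Now embed Spin(8) diagonally in Spin(8)×Spin(8), twisted by a triality permutation $\pi$. The 248 becomes $2\times\mathbf{28}+\sum_i\mathbf 8_i\otimes\mathbf 8_{\pi(i)}$, which has $f_i=1$ exactly when $\pi(i)=i$. All cases are therefore realised.

**Spin(9), $k=2$.** The restriction to Spin(8) is symmetric in the two spinors. The case $f=(1,1,1)$ is impossible, since the whole centre of Spin(8) would act trivially. The other two cases are $\mathbf{36}+\mathbf{44}+2\times\mathbf{84}$ and $\mathbf{36}+\mathbf{84}+\mathbf{128}$. They are realised by the spinor embedding in Spin(16), with its two choices of chirality.

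This exhausts the list of Section 4.4 and proves result 4.

### 6.4 SU(2)

In rank one there are further exceptions. Take the SU(2) representations of dimensions $1,\dots,9$ with

$$
3,\ 18,\ 2,\ 8,\ 6,\ 10,\ 9,\ 0,\ 2\tag{6.2}
$$

copies respectively, here counted singly. The pseudoreal ones occur an even number of times, and the total dimension is 248.

The charges $q=0,\dots,8$ have multiplicities $22,36,19,18,17,10,11,0,2$. The sums of $q^2$, $q^4$ and $q^6$ over positive charges are 1320, 34848 and 1277760. These equal $60k$, $72k^2$ and $120k^3$ for $k=22$, so (3.1) holds.

An automorphism of order $N$ of a simple Lie algebra fixes a subalgebra whose dimension is at least the number of roots divided by $N$ [13]. For E₈ and $N=5$ the bound is 48. In (6.2), the element $e^{2\pi iu/5}$ fixes only $22+2\cdot10=42$ dimensions. So this spectrum does not come from E₈.

## 7. A remark on global anomalies

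The E₈ wall has no global anomaly [3,14]. In the relevant dimensions, any integral class $a$ is the characteristic class of an E₈ bundle. We may therefore compare a new wall with the E₈ wall that has the same $a$.

The two walls have the same gravitino, the same inflow and the same anomaly polynomial. The difference of their anomalies is thus a homomorphism $\Omega^{\rm Spin}_{11}(BH)\to U(1)$ [15].

For $H={\rm SU}(2)$ or ${\rm SU}(3)$, the homology of $BH$ is torsion-free and lies in even degrees, and $H_2=0$. The only odd degrees $j\le11$ with $\Omega^{\rm Spin}_j\ne0$ are 1 and 9. So the only term of total degree 11 in the Atiyah–Hirzebruch spectral sequence is $H_{10}(BH,\mathbb Z_2)$.

For SU(2) this group vanishes. For SU(3) it is dual to $c_2c_3$. The incoming differential is dual to $Sq^2$, and $Sq^2(c_2c_3)=c_3^2\ne0$, so the term is killed.

Hence $\Omega^{\rm Spin}_{11}(BH)=0$ in both cases. We conclude that the spectra (1.1) and (6.2), with gauge groups SU(3) and SU(2), have no global fermion anomaly.

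## 8. Conclusions

The form of the modified Bianchi identity, the Green–Schwarz coefficient and flux quantization follow from anomaly cancellation for any compact connected gauge group and any spin-½ spectrum. If the fermions have one chirality, cancellation also bounds the rank by eight and produces E₈ at that rank. Among simple groups of rank at least two, it allows exactly three spectra that do not come from E₈.

We have not listed all solutions for SU(2), or for non-simple groups of rank below eight. Nor have we shown that the new walls exist in M-theory. The spectra (1.1) contain no gaugino, so such walls would break supersymmetry. Any argument that excludes them must use more than the ten-dimensional anomalies considered here.

## Appendix A. Representation data

The SU(2) character of dimension $N$ is

$$
S_N(z)=\sum_i\binom{N+i}{2i+1}z^i .
$$

It has $(M,K)=(0,0)$ for $N\le4$, and $(1,0)$, $(3,1)$, $(8,5)$ for $N=5,6,7$.

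The SU(3) representation $(p,q)$ restricts to $\sum_{i=0}^p\sum_{j=0}^qS_{i+j+1}$. Equivalently, its character along $u$ is

$$
\frac{[p+1][q+1][p+q+2]}{[1][1][2]},\qquad [N]=\sinh(N\theta/2).
$$

Expansion gives $A=Dm/12$, $B=Dm(m-4)/360$ and (5.3). In Table 3, complex representations are paired with their conjugates, and a star marks non-zero triality. Blank entries are not needed.

| $d$ | $(p,q)$ | $D$ | $A$ | $B$ | $E$ | $\Phi$ | $M$ | $K$ | $Y$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | (0,0) | 1 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| 3* | (1,0) | 6 | 2 | 0 | 0 | 0 | 0 | 0 | 0 |
| 8 | (1,1) | 8 | 6 | 1 | 0 | 0 | 0 | 0 | 0 |
| 6* | (2,0) | 12 | 10 | 2 | 0 | −1 | 0 | 0 | 0 |
| 15* | (2,1) | 30 | 40 | 16 | 2 | 0 | 0 | 0 | 0 |
| 10 | (3,0) | 20 | 30 | 14 | 2 | −7 | 0 | 0 | 1 |
| 27 | (2,2) | 27 | 54 | 36 | 10 | 10 | 1 | 0 | −1 |
| 24* | (3,1) | 48 | 100 | 70 | 20 | 0 | 2 | 0 | 0 |
| 15′* | (4,0) | 30 | 70 | 56 | 18 | −28 | 2 | 0 | 3 |
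| 42* | (3,2) | 84 | 238 | 238 | 110 | 105 | 10 | 2 | 3 |
| 35 | (4,1) | 70 | 210 | 224 | 108 | 0 | 10 | 2 | 15 |
| 21* | (5,0) | 42 | 140 | 168 | 90 | −84 | 8 | 2 | 24 |
| 64 | (3,3) | 64 | 240 | 328 | 220 | 256 | 17 | 7 | 23 |
| 60* | (4,2) | 120 | 460 | 644 | 438 | 350 | 34 | 14 | |
| 48* | (5,1) | 96 | 392 | 588 | 420 | 0 | 32 | 14 | |
| 28 | (6,0) | 56 | 252 | 420 | 330 | −210 | 24 | 12 | |
| 81 | (5,2) | 162 | 810 | 1512 | 1410 | 924 | | | |
| 125 | (4,4) | 125 | 750 | 1700 | 2000 | 2450 | | | |
| 216 | (5,5) | 216 | 1890 | 6363 | 11420 | 14336 | | | |

*Table 3.*

Label the Sp(2) representations by their shifted highest weights $(x,y)$, with $x>y\ge1$. They are spinorial, and pseudoreal, when $x+y$ is even. The Weyl formula reads

$$
(z_1-z_2)\,\chi=S_x(z_1)S_y(z_2)-S_y(z_1)S_x(z_2).
$$

The coefficients of $z_1$, $z_1^2$, $z_1^3$, $z_1^4$, $z_1^2z_2$ and $z_1^3z_2$ in this expression are $D$, $A$, $B$, $2W$, $B'$ and $2T$.

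For $V$, the mixed terms of $\chi$ up to third order are $12k^2z_1z_2+k^2(k-1)z_1z_2(z_1+z_2)$. This gives (6.1). In Table 4, spinorial representations are starred and doubled.

| $d$ | $(x,y)$ | $D$ | $A$ | $B$ | $B'$ | $W$ | $T$ | $M$ | $K$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | (2,1) | 1 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| 4* | (3,1) | 8 | 2 | 0 | 0 | 0 | 0 | 0 | 0 |
| 5 | (3,2) | 5 | 2 | 0 | 1 | 0 | 0 | 0 | 0 |
| 10 | (4,1) | 10 | 6 | 1 | 0 | 0 | 0 | 0 | 0 |
| 16* | (4,2) | 32 | 24 | 4 | 12 | 0 | 1 | 0 | 0 |
| 14 | (4,3) | 14 | 14 | 3 | 14 | 0 | 2 | 0 | 0 |
| 20* | (5,1) | 40 | 42 | 16 | 0 | 1 | 0 | 0 | 0 |
| 35 | (5,2) | 35 | 42 | 16 | 21 | 1 | 4 | 0 | 0 |
| 40* | (5,3) | 80 | 116 | 48 | 128 | 3 | 32 | 0 | 0 |
| 30 | (5,4) | 30 | 54 | 27 | 90 | 2 | 30 | 0 | 0 |
| 35′ | (6,1) | 35 | 56 | 36 | 0 | 5 | 0 | 1 | 0 |
| 64* | (6,2) | 128 | 224 | 144 | 112 | 20 | 36 | 4 | 0 |
| 81 | (6,3) | 81 | 162 | 108 | 189 | 15 | 72 | 3 | 0 |
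| 55 | (6,5) | 55 | 154 | 132 | 385 | 22 | 220 | 5 | 0 |
| 56* | (7,1) | 112 | 252 | 240 | 0 | 55 | 0 | 10 | 2 |
| 105 | (7,2) | 105 | 252 | 240 | 126 | 55 | 60 | 10 | 2 |
| 154 | (7,4) | 154 | 462 | 473 | 924 | 110 | 572 | 20 | 4 |
| 91 | (7,6) | 91 | 364 | 468 | 1274 | 130 | 1092 | 23 | 6 |
| 84 | (8,1) | 84 | 252 | 330 | 0 | 110 | 0 | 17 | 7 |
| 220 | (8,3) | 220 | 748 | 990 | 924 | 330 | 660 | 51 | 21 |

*Table 4.*

All other spinorial representations have $D>128$. The other non-spinorial representations with $D\le248$ are $(8,7)$, $(9,2)$, $(9,8)$ and $(10,1)$. They have $W\ge550>\binom{14}3$, so they cannot occur.
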